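\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\K}{\mathcal{K}}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\bk}{\boldsymbol{k}}

\begin{document}

\title{Thermally Degenerate Kernels:\\
Classical Classification and a Quantum No-Go Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probe that leaves a medium without rescattering can still carry a Boltzmann spectrum. Lu and Shi showed this for massless classical particles with a kernel proportional to $s$. We determine all temperature-independent $2\to2$ kernels that give a thermal spectrum over a range of temperatures, for arbitrary masses. With classical statistics there are exactly two families. In the first, the inverse reaction obeys $\sigma v_{\rm rel}=\mathrm{const}$. The second requires massless particles and gives a spectrum hotter than the medium. With Bose or Fermi statistics there are no solutions: no finite set of $2\to2$ channels yields a Planck or Fermi--Dirac spectrum at the medium temperature, except possibly at isolated temperatures. We also show that a classical Boltzmann spectrum at a single medium temperature forces the first family for a massless probe, but not for a massive one.
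\end{abstract}

\maketitle

\emph{Introduction.}---
Photons and dileptons from nuclear collisions~\cite{Shen,Rapp}, like dark matter produced by freeze-in~\cite{Hall}, are created in a hot medium and then stream freely. Their spectra are set by the medium distributions and by the production kernel. To interpret a thermal shape, one must know when these two ingredients can imitate equilibrium.

Lu and Shi~\cite{LuShi} call a kernel \textit{thermally degenerate} if its production rate is proportional to the Boltzmann, Bose or Fermi distribution at the medium temperature $T$, and \textit{exchange-diagnostic} otherwise. For massless classical particles they examined the integer powers $(\sqrt s)^h$. They found that only $h=2$, a constant cross section, is degenerate.

Several earlier results bear on this. By Kirchhoff's law, in the form given by Weldon~\cite{Weldon}, a production rate is the equilibrium distribution times a relaxation rate. Degeneracy therefore means that the relaxation rate is independent of momentum. This is a familiar property of nonrelativistic Maxwell molecules and of classical massless hard spheres~\cite{Bazow,Strain,Hu}. Spectra for given amplitudes, including massive and power-law cases, have been computed for freeze-in~\cite{Bae,Ballesteros}. Collision kernels have also been reconstructed from boundary data~\cite{Lai,Lin}, whereas here the only input is an equilibrium medium.

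Three questions remain. Which kernels are degenerate when the masses and the energy dependence are arbitrary? Can the spectrum be thermal with a temperature $\Teff\neq T$, a possibility formulated in Ref.~\cite{LuShi} but not realized there? Does degeneracy survive quantum statistics?

Theorem~1 answers the first two questions with a necessary and sufficient condition. Theorem~2 answers the third in the negative, so the classical limit is essential to the effect. Theorem~3 describes what changes when only one temperature is considered. The main tool is to write the relaxation rate as a Laplace transform in all four components of the inverse-temperature vector.

\vspace{3mm}
\emph{Method.}---
Consider $a(p)+b(p')\to c(k)+d(k')$ in $3+1$ dimensions, with probe $c$ and arbitrary masses $m_i\ge0$. The kernel $\K(s,\cos\Theta)\geq0$ is the squared amplitude summed over internal states. We take it to be a measurable function, independent of $T$, that does not vanish almost everywhere in the physical region. With $\int_p=\int d^3p/[(2\pi)^32p^0]$, define the measure $\omega_k$ by
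\begin{align}
\int d\omega_k\,(\cdots)=\int_{p,p',k'}(2\pi)^4\delta^{(4)}(p+p'-k-k')\,\K\,(\cdots).
\end{align}

Let $u$ be the four-velocity of the medium, $\beta^\mu=u^\mu/T$, and $E=u\cdot k$. As in Ref.~\cite{LuShi}, chemical potentials vanish, so $f_i=(e^{\beta\cdot p_i}-\eta_i)^{-1}$. Classical statistics means that all $\eta_i=0$. Quantum statistics means $\eta_i=+1$ for bosons and $-1$ for fermions, with $\eta_a\eta_b=\eta_c\eta_d$ because the number of fermions in a reaction is even. The number spectrum is
\begin{align}\label{eq:R}
R\equiv\frac{(2\pi)^3\,dN}{d^4X\,d^3k}=\frac1{2E}\int d\omega_k\,f_af_b(1+\eta_df_d).
\end{align}
The kernel is degenerate at $T$ if $R=C(T)f_c$ for all $k$.

We assume that $R$ is finite for all $k$ when $T<T_0$, for some $T_0>0$, and we consider only these temperatures. In the quantum case we require finiteness after every $f_i$ is replaced by the Bose function $\bar f_i\geq f_i$. We show below that all polynomially bounded kernels qualify. A \textit{range of temperatures} means any set with an accumulation point in $(0,T_0)$, for example an arbitrarily short interval.

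Energy conservation and $1+\eta_if_i=e^{\beta\cdot p_i}f_i$ give
\begin{align}\label{eq:loss}
2ER\,e^{E/T}=\int d\omega_k\,f_d(1+\eta_af_a)(1+\eta_bf_b).
\end{align}
Define $F(\beta,k)=2ER/f_c$, so that $F/2E$ is the relaxation rate of Ref.~\cite{Weldon}. Subtract $2E\eta_cR$ from Eq.~\eqref{eq:loss}. The cubic terms cancel, and
\begin{align}\label{eq:F}
F=\int d\omega_k\,\big[f_d(1+\eta_af_a+\eta_bf_b)-\eta_cf_af_b\big].
\end{align}
Degeneracy is the statement $F=2C(T)\,u\cdot k$.

Now hold $k$ fixed and let $\beta$ vary over the open set $B$ of future-directed vectors with $\beta^2>T_0^{-2}$. Insert $f_i=\sum_{n\ge1}\eta_i^{n-1}e^{-n\beta\cdot p_i}$ into Eq.~\eqref{eq:F}. Write $[Q]$ for the image of $\omega_k$ under the map $(p,p',k')\mapsto Q$. Then
\begin{align}\label{eq:laplace}
F(\beta,k)=\int e^{-\beta\cdot Q}\,d\mu_k(Q),
\end{align}
with the temperature-independent signed measure
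\begin{align}\label{eq:mu}
\mu_k={}&\sum_{l}\eta_d^{l-1}[lk']
-\eta_c\sum_{n,n'}\eta_a^{n-1}\eta_b^{n'-1}[np+n'p']\nonumber\\
&+\sum_{l,n}\eta_d^{l-1}\big(\eta_a^n[lk'+np]+\eta_b^n[lk'+np']\big).
\end{align}
All indices start at $1$, and in the classical case only $[k']$ remains. In the quantum case the series converges absolutely on $B$, because the sum of the moduli of its terms in Eq.~\eqref{eq:laplace} is at most
\[
(e^{E/T}+1)\int d\omega_k\,\bar f_a\bar f_b(1+\bar f_d)<\infty .
\]
We use two standard facts: a Laplace transform that converges absolutely on $B$ is real analytic there, and it determines its measure uniquely.

For classical statistics only the angular average $\K^{(0)}(s)$ enters:
\begin{align}
F&=\int_{k'}W(k\cdot k')\,e^{-\beta\cdot k'},\label{eq:Fcl}\\
W(w)&=\frac{\lambda^{1/2}(s,m_a^2,m_b^2)}{8\pi s}\,\K^{(0)}(s)\,\theta(\sqrt s-m_a-m_b).\label{eq:W}
\end{align}
Here $\lambda$ is the K\"all\'en function and $s=m_c^2+m_d^2+2w$. Equivalently, $W=4w\,\sigma v_{\rm rel}$. In this expression $\sigma$ is the cross section of $c+d\to a+b$, with degeneracy factors absorbed, and $v_{\rm rel}=(1-m_c^2m_d^2/w^2)^{1/2}$ is the invariant relative velocity.

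We need two reductions of Eq.~\eqref{eq:Fcl}. For $m_c=0$, use the light-cone variable $\ell=k\cdot k'/E$. Then $d^3k'/E'=d\ell\,d^2k'_\perp/\ell$ and $2E'=\ell+(m_d^2+k_\perp'^2)/\ell$, and the Gaussian integral over $k'_\perp$ gives
\begin{align}\label{eq:massless}
F=\frac{T}{8\pi^2}\int_0^\infty d\ell\;W(E\ell)\,e^{-(\ell+m_d^2/\ell)/2T}.
\end{align}
With all masses zero and $\K^{(0)}=(\sqrt s)^h$, this yields $R\propto E^{h/2-1}e^{-E/T}$, in agreement with the tables of Ref.~\cite{LuShi}. For $m_c>0$, set $E=m_c\cosh\chi$ and integrate over angles in the probe rest frame:
\begin{align}\label{eq:massive}
F=\frac{T}{8\pi^2\sinh\chi}\int_{m_d}^\infty\! dE'\,W(m_cE')\big(e^{-E_-/T}-e^{-E_+/T}\big),
\end{align}
where $E_\pm=E'\cosh\chi\pm|\bk'|\sinh\chi$.

Finally, suppose that $\K\le C_1(1+s)^N$. In the medium frame,
\[
(1+\bar f_a)(1+\bar f_b)\le\frac{1+T/E_a+T/E_b}{1-e^{-E/T}} .
\]
The two-body phase space $d\Phi$ of $a$ and $b$ has volume at most $1/8\pi$. If the pair has rapidity $\psi$, and $a$ has speed $v$ in the pair frame, then
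\[
\int\frac{d\Phi}{E_a}=\frac{\operatorname{artanh}(v\tanh\psi)}{4\pi\sqrt s\,\sinh\psi}\le\frac1{4\pi\sqrt s},
\]
and likewise for $b$. Moreover $EE'(1-\cos\vartheta)\le s\le(E+E')^2$, where $\vartheta$ is the angle between $\bk$ and $\bk'$. The remaining integral over $k'$, with weight $\bar f_d$, therefore converges. Hence Eq.~\eqref{eq:loss} is finite at every $T$, even with Bose weights, and grows at most as a power of $E$.

\vspace{3mm}
\emph{Result.}---
We begin with classical statistics and allow the spectral temperature to be any function of $T$.

\medskip
\noindent\textbf{Theorem 1.} \textit{With classical statistics, $R=C(T)e^{-E/\Teff(T)}$ on a range of temperatures if and only if one of the following holds for almost every physical $s$.}

\textit{(i) The product $\sigma v_{\rm rel}$ is constant for all $s>(m_c+m_d)^2$. Equivalently, $m_a+m_b\le m_c+m_d$ and}
\begin{align}\label{eq:caseI}
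\K^{(0)}(s)\propto\frac{s\,(s-m_c^2-m_d^2)}{\lambda^{1/2}(s,m_a^2,m_b^2)} .
\end{align}
\textit{Then $R=\sigma v_{\rm rel}\,n_d\,e^{-E/T}$, with $n_d=\int d^3k'f_d/(2\pi)^3$.}

\textit{(ii) All four masses vanish and, for some $\Lambda>0$,}
\begin{align}\label{eq:caseII}
\K^{(0)}(s)\propto\sqrt s\,I_1(\sqrt s/\Lambda).
\end{align}
\textit{Then, for $T<\Lambda$,}
\begin{align}\label{eq:Teff}
\Teff=\frac{T}{1-T^2/\Lambda^2}.
\end{align}

\noindent\emph{Proof.}
For $W=\kappa w$, isotropy in Eq.~\eqref{eq:Fcl} gives $F=\kappa En_d/2$, so (i) is sufficient.

For necessity, note that $F>0$ and that a Boltzmann shape means $\partial_E^2\ln(F/E)=0$. At fixed $E>m_c$ the left side is analytic in $T$, so it vanishes for all $T<T_0$. In the invariants $x=\beta\cdot k$ and $y=\beta^2$ we thus have
\begin{align}\label{eq:ansatz}
F=A(y)\,x\,e^{\alpha(y)x},
\end{align}
with $A>0$ and $\alpha$ analytic for $y>T_0^{-2}$.

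Since $k'$ is on shell, Eq.~\eqref{eq:Fcl} satisfies the Klein--Gordon equation $\Box_\beta F=m_d^2F$. On functions of $x$ and $y$,
\[
\Box_\beta=m_c^2\partial_x^2+4x\,\partial_x\partial_y+4y\,\partial_y^2+8\,\partial_y .
\]
Inserting Eq.~\eqref{eq:ansatz} gives $e^{\alpha x}$ times a cubic polynomial in $x$. Its coefficients of $x^0,\dots,x^3$ vanish if and only if
\begin{subequations}
\begin{align}
m_c^2\,\alpha&=0,\label{eq:c0}\\
4yA''+12A'&=m_d^2A,\label{eq:c1}\\
(4A+2yA')\alpha'+\alpha A'+yA\alpha''&=0,\label{eq:c2}\\
\alpha'(\alpha+y\alpha')&=0.\label{eq:c3}
\end{align}
\end{subequations}

Suppose first that $\alpha\equiv0$. By dominated convergence $F\to0$ as $T\to0$, so $A\to0$ as $y\to\infty$. Equation~\eqref{eq:c1} has the nondecaying solution $\sum_{n\ge0}(m_d^2y/4)^n/[n!(n+2)!]$. Its decaying solutions therefore form a space of dimension at most one. The choice $W=w$ supplies such a solution, so $F$ is a constant multiple of the transform for $W=w$. Uniqueness of the Laplace transform gives $W=\kappa w$ for almost every $w>m_cm_d$. By Eq.~\eqref{eq:W}, this is case (i).

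Suppose next that $\alpha\not\equiv0$. Then $m_c=0$ by Eq.~\eqref{eq:c0}. By Eq.~\eqref{eq:c3} and analyticity, either $\alpha$ is constant or $\alpha=\gamma/y$ with $\gamma\ne0$. Equation~\eqref{eq:c2} then gives $A=\mathrm{const}$ or $A\propto y^{-2}$, respectively. In both cases the left side of Eq.~\eqref{eq:c1} vanishes, so $m_d=0$. Equation~\eqref{eq:massless} becomes
\begin{align}\label{eq:1d}
8\pi^2xF=\int_0^\infty dw\,W(w)\,e^{-\zeta w},\qquad\zeta=\frac y{2x}.
\end{align}
This decreases strictly with $y$ at fixed $x$, which excludes constant $\alpha$.

In the remaining case, Eq.~\eqref{eq:1d} is proportional to $\zeta^{-2}e^{\gamma/2\zeta}$ for all $\zeta>0$. It must decrease with $\zeta$, so $\gamma=\Lambda^{-2}>0$. Termwise inversion gives
\[
W\propto\sum_{n\ge0}\frac{(\gamma/2)^n\,w^{n+1}}{n!\,(n+1)!}\propto\sqrt s\,I_1(\sqrt s/\Lambda).
\]
This is positive for all $s>0$, which forces $m_a=m_b=0$. Conversely, this $W$ gives $R\propto e^{-x+\gamma x/y}$, which is Eq.~\eqref{eq:Teff}. \hfill$\square$

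\medskip
Case (i) is the relativistic form of the $1/v$ law. It reduces to $h=2$ when the masses vanish. Case (ii) is an infinite superposition of even powers, so it cannot be found by testing one power at a time. It realizes the geometric sequence of Laguerre coefficients written down in Ref.~\cite{LuShi}, with ratio $-T^2/(\Lambda^2-T^2)$. Because it grows exponentially in $\sqrt s$, case (i) is the only polynomially bounded possibility. No kernel gives $\Teff<T$ over a range of temperatures.

We now restore quantum statistics. The angular dependence no longer drops out of Eq.~\eqref{eq:F}, so a full function of two variables is available for tuning in each channel. Even so, there is no solution.

\medskip
\noindent\textbf{Theorem 2.} \textit{Let a probe be produced through finitely many $2\to2$ channels with quantum statistics and arbitrary masses and kernels. The temperatures at which the total rate satisfies $R=C(T)f_c$ have no accumulation point in $(0,T_0)$.}

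\smallskip
\noindent\emph{Proof.}
Let $F$ and $\mu_k$ now denote sums over channels, and assume degeneracy on a range of temperatures.

\textit{Step 1: a linear relation among the measures.}
Choose on-shell probe momenta with $k=\xi(k_++k_-)$. If $m_c=0$, take $k_\pm=2k$ and $\xi=1/4$. If $m_c>0$, take $k_\pm$ to have opposite nonzero three-momenta in the rest frame of $k$. In both cases
\begin{align}\label{eq:distinct}
nk_\pm\ne k\quad\text{for all integers }n\ge1 .
\end{align}
At a degenerate temperature $F$ is linear in the probe momentum. Hence
\[
F(u/T,k)-\xi F(u/T,k_+)-\xi F(u/T,k_-)=0
\]
for every $u$. At fixed $u$ the left side is analytic in $T$, so the identity holds on all of $B$. Uniqueness in Eq.~\eqref{eq:laplace} gives
\begin{align}\label{eq:linear}
\mu_k=\xi(\mu_{k_+}+\mu_{k_-}).
\end{align}

\textit{Step 2: the weight of a displaced mass shell.}
Let $M$ be the mass of $d$ in one of the channels, and define
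\[
S=\{Q:\ (Q-k)^2=M^2,\ Q^0>k^0\}.
\]
Take a probe momentum $q\in\{k,k_+,k_-\}$ and put $P=q+k'=p+p'$. Let $\hat n$ be the direction of $p$ in the rest frame of $P$. Because $\K$ is a function, $\omega_q$ is absolutely continuous with respect to $d^3k'\,d^2\hat n$. The terms of Eq.~\eqref{eq:mu} for $\mu_q$ are of two types.

The first type consists of $[lk']$ and $[n(p+p')]$. Here $Q=Y+lk'$, with either $Y=0$, or $Y=nq$ and $l=n$. Thus
\[
(Q-k)^2=2l\,(Y-k)\cdot k'+\mathrm{const}.
\]
If $Y\ne k$, this is a nonconstant analytic function of $\bk'\neq0$. It equals $M^2$ only on a null set, so the term gives no weight to $S$. By Eq.~\eqref{eq:distinct}, $Y=k$ occurs only for the term $[p+p']$ with $q=k$. That term is carried by $S$ if $m_d=M$, and gives no weight to $S$ otherwise.

The second type consists of $[lk'+np]$, $[lk'+np']$, and $[np+n'p']$ with $n\ne n'$. Eliminating $p'$ gives
\[
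Q=Y+jp,\qquad Y=lk'+rP,
\]
with integers $j\ne0$ and $l,r\ge0$. At fixed $k'$,
\[
(Q-k)^2=(Y-k)^2+j^2m_a^2+2j\,(Y-k)\cdot p
\]
is an affine function of $\hat n$. It is constant only if $Y-k$ is a multiple of $P$. This requires $lk'-k=\tau(q+k')$ for some real $\tau$, that is,
\[
(l-\tau)\,k'=k+\tau q .
\]
The value $\tau=l$ is impossible, since $k+lq$ has positive energy. So $k'$ must lie in the span of $k$ and $q$, which is a null set of $\bk'$. For every other $k'$, the condition $Q\in S$ confines $\hat n$ to a circle at most. These terms therefore give no weight to $S$.

\textit{Step 3: contradiction.}
Let $S_0$ be a bounded measurable subset of $S$. Absolute convergence lets us evaluate Eq.~\eqref{eq:mu} on $S_0$ term by term. Step 2 gives $\mu_{k_\pm}(S_0)=0$ and
\begin{align}\label{eq:obstruction}
\mu_k(S_0)=-\eta_c\sum_{\substack{\text{channels}\\ m_d=M}}\;\int_{k'}W(k\cdot k')\,\mathbf 1_{S_0}(k+k').
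\end{align}
Every channel enters with the same sign, and the sum is nonzero for large enough $S_0$. This contradicts Eq.~\eqref{eq:linear}. \hfill$\square$

\medskip
The obstruction~\eqref{eq:obstruction} comes from the last term of Eq.~\eqref{eq:F}, which reflects the statistics of the probe itself. It is absent precisely when $\eta_c=0$. The assumption that $\K$ is a function cannot be dropped. For elastic scattering with $W\propto w$, a delta function at $p=k$ gives $R\propto f_c$, but it only returns the thermal particles that came in.

For kernels of power-law size, changing the spectral temperature does not help. Suppose that $\K\le C_1(1+s)^N$ in every channel, and that $W\ge C_2w^{-N}$ with $C_2>0$ at large $w$ in at least one. We showed above that Eq.~\eqref{eq:loss} grows at most as a power of $E$. It is also at least $\frac14\int_{k'}Wf_d$. Restrict $\bk'$ to a fixed spherical shell and to the hemisphere opposite to $\bk$. There $EE'\le w\le2EE'$, so this lower bound exceeds a constant times $E^{-N}$ at large $E$. Hence $R\propto f_c(E/\Teff)$ forces $\Teff=T$, and Theorem~2 applies. Such kernels give no Planck or Fermi--Dirac spectrum of \textit{any} temperature, except possibly at isolated values of $T$.

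Both theorems use more than one temperature. In the classical case we can say exactly when one is enough.

\medskip
\noindent\textbf{Theorem 3.} \textit{Assume classical statistics and fix $T$. If $m_c=0$, a kernel is degenerate at $T$ if and only if it is in case (i). If $m_c>0$ and $m_a+m_b\le m_c+m_d$, there is an infinite-dimensional family of positive, angle-independent kernels that are degenerate at $T$ and are not in case (i).}

\smallskip
\noindent\emph{Proof.}
We use P\'olya's theorem~\cite{Polya}: for $z>0$, the function $\nu\mapsto K_\nu(z)$ has infinitely many zeros, all purely imaginary.

For $m_c=0$ we apply Wiener's Fourier argument~\cite{Wiener}. Write $W(w)=w\,\varphi(\ln w)$. By Eq.~\eqref{eq:massless}, degeneracy means that the convolution $g*\varphi$ is constant, where
\[
g(r)=\exp\big[-2r-(e^{-r}+m_d^2e^{r})/2T\big]
\]
is a positive Schwartz function. Since $\varphi\ge0$, its integrals over unit intervals are uniformly bounded, so $\varphi$ is a tempered distribution. Choose the constant $\kappa$ with $g*(\varphi-\kappa)=0$. The Fourier transform of $g$ is
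\[
\hat g(\nu)=\begin{cases}2m_d^{2+i\nu}K_{2+i\nu}(m_d/T),&m_d>0,\\ (2T)^{2+i\nu}\,\Gamma(2+i\nu),&m_d=0.\end{cases}
\]
It has no real zeros. Hence $\varphi=\kappa$ almost everywhere, which is case (i).

For $m_c>0$ it suffices to find infinitely many independent functions $V$ with $V/w$ bounded that make Eq.~\eqref{eq:massive} vanish. Then $W=w+\epsilon V$ is positive for small $\epsilon$ and has the same spectrum as $W=w$.

If $m_d>0$, put $w=m_cm_d\cosh\chi'$ and $V=\sin(\nu\chi')/\sinh\chi'$. Then $E_\pm=m_d\cosh(\chi\pm\chi')$, and the integral in Eq.~\eqref{eq:massive} equals
\[
2m_d\,K_{i\nu}(m_d/T)\sin(\nu\chi).
\]
This vanishes identically in $\chi$ for infinitely many $\nu>0$.

If $m_d=0$, put $r=w/(m_cT)$ and, for $n\ge2$,
\[
V=\frac{1}{(2n-1)!}\frac{d^n}{dr^n}\big(r^{2n-1}e^{-r}\big).
\]
The ratio $V/r$ is bounded. The Laplace transform of $V$ is $\zeta^n/(1+\zeta)^{2n}$, which is invariant under $\zeta\to1/\zeta$. Equation~\eqref{eq:massive} is proportional to the difference of its values at $\zeta=e^{-\chi}$ and $\zeta=e^{\chi}$, and so vanishes. \hfill$\square$

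\medskip
Case (i) has simple realizations. For elastic scattering of a massless probe on a target of mass $m$, one has $\lambda^{1/2}=s-m^2$, and Eq.~\eqref{eq:caseI} reads $\K^{(0)}\propto s$. The Thomson example of Ref.~\cite{LuShi} thus remains valid when the electron mass is kept, provided the cross section is constant and the statistics are classical.

For a massive probe, couple two massless scalars to two fermions through $G\,\phi_a\phi_b\,\bar\psi_cP_L\psi_d+\mathrm{h.c.}$, where $P_L$ is a chiral projector. At tree level, $\phi_a\phi_b\to\psi_c\bar\psi_d$ has
\[
\K=2|G|^2\,k\cdot k'=|G|^2(s-m_c^2-m_d^2).
\]
This is Eq.~\eqref{eq:caseI} with $\lambda^{1/2}=s$. The classical spectrum is therefore exactly $e^{-E/T}$, for all fermion masses and all temperatures.

The quantum failure can be large. Let two massless fermions annihilate into two massless bosons with the isotropic kernel $\K\propto s$. Equation~\eqref{eq:loss} with $1-f_{a,b}\le1$ gives
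\begin{align}
R/f_c\le\sigma n_d\,(1-e^{-E/T}).
\end{align}
As $E\to\infty$ at fixed $k'$ and generic scattering angle, both $E_a$ and $E_b$ diverge. Dominated convergence then gives $R/f_c\to\sigma n_d$. The ratio to the Planck distribution thus rises from zero at $E=0$ to $\sigma n_d$, although this is the kernel that is classically degenerate.

\vspace{3mm}
\emph{Summary and Discussion.}---
We have classified the $2\to2$ kernels that are thermally degenerate over a range of temperatures. With classical statistics, they are exactly those whose inverse reaction obeys $\sigma v_{\rm rel}=\mathrm{const}$. One further family, Eq.~\eqref{eq:caseII}, gives an exact Boltzmann spectrum above the medium temperature. With Bose or Fermi statistics the degenerate class is empty, and combining channels does not change this.

In the terminology of Ref.~\cite{LuShi}, every quantum $2\to2$ kernel considered here is exchange-diagnostic at all but isolated temperatures. An exact Boltzmann shape can come from a single collision. An exact Planck or Fermi--Dirac shape that follows the medium temperature cannot.

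These results concern exact local rates. They give no lower bound on the deviation from a thermal shape, which may be small in a dilute medium or for nearly forward scattering. They do not cover temperature-dependent masses and screening, nonzero chemical potentials in the quantum case, or final states with more than two particles. Whether a quantum kernel can be tuned to be degenerate at one isolated temperature remains open.

\begin{thebibliography}{99}
\bibitem{Shen} C.~Shen, U.~W.~Heinz, J.-F.~Paquet, and C.~Gale, Phys. Rev. C \textbf{89}, 044910 (2014).
\bibitem{Rapp} R.~Rapp and H.~van Hees, Phys. Lett. B \textbf{753}, 586 (2016).
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell, and S.~M.~West, ``Freeze-in production of FIMP dark matter,'' arXiv:0911.1120.
\bibitem{LuShi} X.~Lu and S.~Shi, ``Thermal spectra without detailed balance,'' arXiv:2604.27926.
\bibitem{Weldon} H.~A.~Weldon, Phys. Rev. D \textbf{28}, 2007 (1983).
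\bibitem{Bazow} D.~Bazow, G.~S.~Denicol, U.~Heinz, M.~Martinez, and J.~Noronha, Phys. Rev. Lett. \textbf{116}, 022301 (2016).
\bibitem{Strain} R.~M.~Strain, M.~Taylor, and R.~Velozo Ruiz, ``Future global stability of Maxwell--J\"uttner equilibria and vacuum for the massless Boltzmann equation on FLRW spacetimes,'' arXiv:2606.00175, Proposition~1.3.
\bibitem{Hu} J.~Hu, ``Analytical solution of the nonlinear relativistic Boltzmann equation,'' arXiv:2411.16448.
\bibitem{Bae} K.~J.~Bae, A.~Kamada, S.~P.~Liew, and K.~Yanagi, ``Light axinos from freeze-in: production processes, phase space distributions, and Ly-$\alpha$ forest constraints,'' arXiv:1707.06418.
\bibitem{Ballesteros} G.~Ballesteros, M.~A.~G.~Garcia, and M.~Pierre, ``How warm are non-thermal relics? Lyman-$\alpha$ bounds on out-of-equilibrium dark matter,'' arXiv:2011.13458.
\bibitem{Lai} R.-Y.~Lai, G.~Uhlmann, and Y.~Yang, ``Reconstruction of the collision kernel in the nonlinear Boltzmann equation,'' arXiv:2003.09549.
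\bibitem{Lin} Y.-H.~Lin and H.~Liu, ``Tomography of reactive Boltzmann kernels from product fluxes,'' arXiv:2609.39770.
\bibitem{Polya} G.~P\'olya, Acta Math. \textbf{48}, 305 (1926).
\bibitem{Wiener} N.~Wiener, Ann. Math. \textbf{33}, 1 (1932).
\end{thebibliography}

\end{document}
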